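\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A pointwise proof of the fractal Onsager theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\beta$-model of turbulence suggests that a $\theta$-H\"older continuous Euler flow can dissipate energy only if its singularities fill a set of dimension at least $2+3\theta$. De Rosa and Haffter proved such a statement, in Besov classes and for time-dependent singular sets, assuming that the velocity gradient is bounded by a negative power of the distance to the singular set. This note gives a short proof of their theorem. It consists of one pointwise interpolation inequality, whose length scale is a power of the distance to the singular set, followed by H\"older's inequality. In the Besov case the same computation allows larger singular sets when the gradient blows up quickly.
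\end{abstract}

\maketitle

\noindent\textbf{MSC (2020):} 35Q31 - 35D30 - 76F05 - 28A80.

\section{Introduction}

This note concerns the incompressible Euler equations
\begin{equation}\label{E}
\left\{\begin{array}{l}
\partial_t v+\dv (v\otimes v)+\nabla p=0\\
\dv v=0
\end{array}\right.
\end{equation}
on $\T^3\times[0,T]$, where $\T^3=\R^3/\Z^3$. By a weak solution we mean a divergence-free field $v\in L^2(\T^3\times[0,T];\R^3)$ that satisfies
$$
\int_0^T\int_{\T^3}\left(v\cdot\partial_t\Phi+v\otimes v:\nabla\Phi\right)dx\,dt=0
$$
whenever $\Phi\in C_c^\infty(\T^3\times(0,T);\R^3)$ is divergence-free. Its kinetic energy is
$$
e_v(t):=\frac12\int_{\T^3}|v(x,t)|^2\,dx.
$$

Onsager \cite{Ons} predicted that the regularity exponent $1/3$, which also appears in Kolmogorov's theory \cite{K41}, separates the weak solutions that must conserve $e_v$ from those that need not. After work of Eyink \cite{Ey94}, Constantin, E and Titi \cite{CET94} established conservation in $L^3((0,T);B^\sigma_{3,\infty}(\T^3))$ for $\sigma>1/3$. Non-conservative solutions with any H\"older exponent below $1/3$ were constructed by Isett \cite{Is18}.

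The exponent changes if the singularities do not fill space. In the $\beta$-model of Frisch, Sulem and Nelkin \cite{FSN78}, a cascade confined to a set of dimension $\gamma$ has increments of size $\ell^{(\gamma-2)/3}$ at scale $\ell$. The critical dimension for a $\theta$-H\"older flow should therefore be $2+3\theta$. Energy conservation for flows with singularities on submanifolds was studied in \cite{CKS97,S09}, and De Rosa and Haffter \cite{DH} reached the threshold $2+3\theta$ for fractal sets. Our purpose is to simplify their proof.

To state the result, write $(S)_\eps:=\{x\in\T^3:\dist(x,S)\le\eps\}$, with the convention $\dist(x,\emptyset)=1$, and let $|\cdot|$ denote the volume of a set. Following \cite{DH}, the size of a family $\{S_t\}_{t\in[0,T]}$ of subsets of $\T^3$ is measured by the uniform-in-time upper Minkowski dimension
\begin{equation}\label{e:dim}
\overline{\dim}_{\mathcal M_\infty}\left(\{S_t\}_{t\in[0,T]}\right):=\inf\Big\{s\ge0:\ \limsup_{\eps\downarrow0}\,\esssup_{t\in[0,T]}\,(2\eps)^{s-3}\,|(S_t)_\eps|=0\Big\}.
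\end{equation}
For $r\in(1,\infty]$ we set $r'=r/(r-1)$, so that $r'=1$ when $r=\infty$.

\begin{theorem}\label{thm:main}
Let $\theta\in(0,1/3)$, $r\in(1,\infty]$ and $\kappa\ge0$, and put $a:=r'(1-3\theta)$. Let
$$
v\in L^3\left((0,T);B^\theta_{3r,\infty}(\T^3)\right)\cap C^0\left([0,T];L^2(\T^3)\right)
$$
be a weak solution of \eqref{E}. Suppose that closed sets $S_t\subseteq\T^3$, given for almost every $t$, satisfy
\begin{enumerate}[label=(\roman*)]
\item\label{hyp1} $\gamma:=\overline{\dim}_{\mathcal M_\infty}\left(\{S_t\}_{t\in[0,T]}\right)<3$;
\item\label{hyp2} $v(t)\in C^1(\T^3\setminus S_t)$ and, for some $C\in L^3((0,T))$,
$$
|\nabla v(x,t)|\le C(t)\dist(x,S_t)^{-\kappa}\qquad\forall x\in\T^3\setminus S_t.
$$
\end{enumerate}
If
\begin{equation}\label{e:gamma}
\gamma<3-a\max\left\{1,\frac{3\kappa}{2+a}\right\},
\end{equation}
then $e_v(t)=e_v(0)$ for all $t\in[0,T]$.
\end{theorem}

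The theorem of De Rosa and Haffter \cite[Theorem 1.1]{DH} is this statement with \eqref{e:gamma} replaced by
\begin{equation}\label{e:gammaDH}
\gamma<\begin{cases}
3-r'(1-3\theta)&\text{if }\kappa\le1-\theta,\\[2pt]
3-\dfrac{\kappa}{1-\theta}\,r'(1-3\theta)&\text{if }\kappa>1-\theta,
\end{cases}
\end{equation}
and with restrictions on $r$ and $\kappa$ that make the right-hand side positive. Condition \eqref{e:gammaDH} reads $\gamma<3-a\max\{1,\kappa/(1-\theta)\}$. Since $2+a\ge3(1-\theta)$, it implies \eqref{e:gamma}, so Theorem \ref{thm:main} contains their result in full. The two conditions agree if $r=\infty$ or $\kappa\le1-\theta$, and in all other cases \eqref{e:gamma} is strictly weaker. For example, when $\theta=1/6$, $r=2$ and $\kappa=1$, the admissible range grows from $\gamma<9/5$ to $\gamma<2$.

In contrapositive form, the theorem bounds the size of the singular set from below. The case $r=\infty$ of the next statement is \cite[Corollary 1.2]{DH}.

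\begin{corollary}
Let $v$ be a non-conservative weak solution in the class of Theorem \ref{thm:main}, satisfying \ref{hyp2} with $\kappa\le(2+a)/3$. Then $\overline{\dim}_{\mathcal M_\infty}\left(\{S_t\}_{t\in[0,T]}\right)\ge3-a$. For $r=\infty$ and $\kappa\le 1-\theta$, this lower bound is $2+3\theta$.
\end{corollary}

We keep the strategy of \cite{DH}. The hypotheses force $v\in L^3((0,T);B^\sigma_{3,\infty}(\T^3))$ for some $\sigma>1/3$, because increments are controlled by the Besov norm near $S_t$ and by the mean value theorem away from it. The difference lies in how the two bounds are combined. In \cite{DH} the torus is cut into three regions by means of an auxiliary radius, the middle region is estimated by H\"older's inequality and a sum over dyadic shells, and the radius is then tuned to the length of the increment, in a different way for each line of \eqref{e:gammaDH}. Here all of these steps are replaced by the single inequality \eqref{e:pointwise}. It is the elementary interpolation bound $[f]_{C^\sigma}\le\lambda^{\theta-\sigma}[f]_{C^\theta}+\lambda^{1-\sigma}\|\nabla f\|_{L^\infty}$, written at one point $x$ and with a scale $\lambda$ that depends on $x$. Its weights do not depend on the increment, so it only remains to see that they are integrable.

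Letting an interpolation scale depend on the point is a classical device, due to Hedberg \cite{He72} for Riesz potentials; see \cite{MS99} for inequalities between derivatives. The integrability of negative powers of the distance to a set of small Minkowski dimension is also classical \cite{HP70,Zu06}, and we recall its proof.

More recent results of De Rosa and Isett \cite{DI24} and of De Rosa, Drivas, Inversi and Isett \cite{DDII} dispense with the gradient bound \ref{hyp2}, through a finer study of the local energy balance. They measure the dissipative set in space-time, and they need $L^p$ integrability in time with $p>3$ to go below the exponent $1/3$. In Theorem \ref{thm:main}, by contrast, the sets $S_t$ may vary arbitrarily with $t$ and the time integrability is $L^3$. We do not use these results, nor any statement from \cite{DH}.

\section{Preliminaries}

Functions and subsets of $\T^3$ are identified with their periodic extensions to $\R^3$. Note that $|\T^3|=1$ and that $\dist(\cdot,S)\le1$ for every $S\subseteq\T^3$.

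\subsection*{Besov spaces}
Set $\delta_hf(x):=f(x+h)-f(x)$. For $\sigma\in(0,1)$ and $q\in[1,\infty]$, the space $B^\sigma_{q,\infty}(\T^3)$ consists of those $f\in L^q(\T^3)$ for which
$$
[f]_{B^\sigma_{q,\infty}}:=\sup_{h\ne0}\frac{\|\delta_hf\|_{L^q(\T^3)}}{|h|^\sigma}<\infty.
$$
In particular $B^\sigma_{\infty,\infty}=C^\sigma$. We write $v\in L^3((0,T);B^\sigma_{q,\infty}(\T^3))$ if $\|v(t)\|_{L^q}+[v(t)]_{B^\sigma_{q,\infty}}$ belongs to $L^3((0,T))$.

\subsection*{Mollification}
As in \cite{DH}, the equations enter only through the theorem of Constantin, E and Titi. For completeness we include the standard proof based on the identity of Duchon and Robert \cite{DR00}.

\begin{proposition}[\cite{CET94}]\label{p:CET}
Let $\sigma\in(1/3,1)$. Every weak solution $v\in L^3((0,T);B^\sigma_{3,\infty}(\T^3))\cap C^0([0,T];L^2(\T^3))$ of \eqref{E} has constant kinetic energy.
\end{proposition}

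\begin{proof}
Let $\psi_\eps$ be a standard even mollifier, $v_\eps:=v*\psi_\eps$ and $\varphi_\eps:=\psi_\eps*\psi_\eps$. The weak formulation gives $\partial_tv_\eps=-\mathbb P\dv\left((v\otimes v)*\psi_\eps\right)\in C^0([0,T];L^2(\T^3))$, where $\mathbb P$ is the Leray projector. Hence, for almost every $t$,
$$
\frac{d}{dt}e_{v_\eps}=\int_{\T^3}v\otimes v:\nabla(v*\varphi_\eps)\,dx=-\frac14\int_{\R^3}\int_{\T^3}\nabla\varphi_\eps(h)\cdot\delta_hv\,|\delta_hv|^2\,dx\,dh.
$$
To check the second equality, use the symmetry $(x,h)\mapsto(x+h,-h)$ to replace the first factor $\delta_hv$ by $-2v(x)$, and expand the square. The terms with $|v(x+h)|^2$ and $|v(x)|^2$ vanish, because $\dv v=0$ and $\int\nabla\varphi_\eps=0$ respectively, and the cross term is the middle integral. Therefore
$$
|e_{v_\eps}(t)-e_{v_\eps}(0)|\le\frac{\eps^{3\sigma-1}}{4}\int_{\R^3}|h|^{3\sigma}|\nabla\varphi_1(h)|\,dh\int_0^T[v(\tau)]^3_{B^\sigma_{3,\infty}}\,d\tau\qquad\forall t\in[0,T],
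$$
and we let $\eps\to0$.
\end{proof}

\subsection*{Constants}
The constants hidden in $\lesssim$ may depend on the exponents and on the family $\{S_t\}$, but never on $x$, $h$ or $t$.

\section{Some remarks and proof of Theorem \ref{thm:main}}

\subsection*{Hypothesis \ref{hyp1}}
We use the dimension bound only through the following consequence: for each real $b<3-\gamma$,
\begin{equation}\label{e:int}
|S_t|=0\qquad\text{and}\qquad\int_{\T^3}\dist(x,S_t)^{-b}\,dx\lesssim1\qquad\text{for a.e. }t.
\end{equation}
Since $\dist\le1$, we may assume $b>0$. Pick $c\in(b,3-\gamma)$. By \eqref{e:dim} there is a constant $K$ such that, for almost every $t$, we have $|(S_t)_\eps|\le K\eps^c$ for all $\eps>0$. (Discard a null set of times for each rational $\eps$, then use monotonicity in $\eps$.) Thus $|S_t|=0$, and by Fubini's theorem
$$
\int_{\T^3}\dist(x,S_t)^{-b}\,dx=b\int_0^\infty|(S_t)_\eps|\,\eps^{-b-1}\,d\eps\le b\int_0^\infty\min\{1,K\eps^c\}\,\eps^{-b-1}\,d\eps<\infty.
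$$

\subsection*{The threshold $2+3\theta$}
The mechanism is easiest to see for $r=\infty$ and $\kappa=1-\theta$. Fix a time and let $\rho=\frac12\dist(x,S_t)$. Up to constants, $|\delta_hv(x)|$ is at most $|h|^\theta$ for $|h|>\rho$, and at most $|h|\rho^{\theta-1}$ for $|h|\le\rho$. In both ranges $|\delta_hv(x)|^3/|h|$ is at most a constant times $\rho^{3\theta-1}$. By \eqref{e:int} this weight is integrable, with room to spare, when $\gamma<2+3\theta$. For general $\kappa$ we switch between the two bounds at $|h|=\rho^\mu$, for a suitable $\mu\ge1$.

\subsection*{Dimension $d\ge2$}
The argument works on $\T^d$ once the exponent $s-3$ in \eqref{e:dim} is replaced by $s-d$ and the distance is truncated at $1$. Condition \eqref{e:gamma} becomes $\gamma<d-a\max\{1,3\kappa/(2+a)\}$.

\subsection*{Proof of Theorem \ref{thm:main}}
By Proposition \ref{p:CET}, it is enough to prove the following statement.

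\begin{proposition}\label{p:main}
Let $v$ satisfy the assumptions of Theorem \ref{thm:main}, including \eqref{e:gamma}, except that it need not solve \eqref{E}. Then there is $\sigma\in(1/3,1)$ such that
$$
[v(t)]_{B^\sigma_{3,\infty}}\lesssim[v(t)]_{B^\theta_{3r,\infty}}+C(t)\qquad\text{for a.e. }t.
$$
In particular $v\in L^3((0,T);B^\sigma_{3,\infty}(\T^3))$.
\end{proposition}

\begin{proof}
Let $\mu:=\max\{1,3\kappa/(2+a)\}$. By this choice and \eqref{e:gamma}, we have $3\kappa-2\mu\le\mu a<3-\gamma$. At $\sigma=1/3$ the exponents
$$
b_1:=3r'\mu(\sigma-\theta),\qquad b_2:=3\kappa-3\mu(1-\sigma)
$$
equal $\mu a$ and $3\kappa-2\mu$, so we can fix $\sigma\in(1/3,1)$ for which both are less than $3-\gamma$.

Fix a time $t$ at which \ref{hyp2} holds and \eqref{e:int} holds for $b_1$ and $b_2$, and set $\rho(x):=\frac12\dist(x,S_t)$. We claim that, for $h\neq0$ and $x\notin S_t$,
\begin{equation}\label{e:pointwise}
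\frac{|\delta_hv(x,t)|}{|h|^\sigma}\le\rho(x)^{-\mu(\sigma-\theta)}\,\frac{|\delta_hv(x,t)|}{|h|^\theta}+C(t)\,\rho(x)^{\mu(1-\sigma)-\kappa}.
\end{equation}
If $|h|>\rho(x)^\mu$, the first term on the right already exceeds or equals the left-hand side, because $\sigma>\theta$. If $|h|\le\rho(x)^\mu$, then $|h|\le\rho(x)$, so the segment from $x$ to $x+h$ stays at distance at least $\rho(x)$ from $S_t$. By \ref{hyp2} the left-hand side is then at most $C(t)\rho(x)^{-\kappa}|h|^{1-\sigma}$, which is bounded by the second term.

Now take the $L^3(\T^3)$ norm of \eqref{e:pointwise}, apply H\"older's inequality with $\frac13=\frac1{3r'}+\frac1{3r}$, and take the supremum over $h$. This gives
$$
[v(t)]_{B^\sigma_{3,\infty}}\le\left(\int_{\T^3}\rho^{-b_1}\,dx\right)^{\frac1{3r'}}[v(t)]_{B^\theta_{3r,\infty}}+\left(\int_{\T^3}\rho^{-b_2}\,dx\right)^{\frac13}C(t).
$$
By \eqref{e:int}, both integrals are bounded independently of $t$.
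\end{proof}

\end{document}
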